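\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\xbar}{\underline{x}}
\newcommand{\ybar}{\underline{y}}
\newcommand{\abar}{\underline{a}}
\newcommand{\Kbar}{\overline{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\specdiv}{spdiv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The spectral divisor and the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Why does the spectral divisor of an indecomposable polynomial commute with
almost every reduction or specialization of the coefficients? We give a short
proof of this theorem of Bodin, D\`ebes and Najib. The divisor is written as a
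sum of finite projections of affine algebraic sets, and the Nullstellensatz
then handles the spectral values and their multiplicities together.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be an algebraically closed field and $F\in k[\xbar]$ a non-constant
polynomial in $n\ge 2$ variables $\xbar=(x_1,\ldots,x_n)$. Call $F$
{\it decomposable} if $F=u(H)$ for some $H\in k[\xbar]$ and some $u\in k[t]$ of
degree at least $2$, and {\it indecomposable} otherwise. The {\it spectrum}
$\spec(F)$ is the set of $\lambda\in k$ for which $F-\lambda$ is reducible. It
obeys a classical dichotomy:
\vskip 2mm

\noindent
(1) {\it a decomposable polynomial has the whole of $k$ as its spectrum,}
\vskip 2mm

\noindent
(2) {\it an indecomposable polynomial has a finite spectrum.}
\vskip 2mm

For (1), split $u(t)-\lambda$ into linear factors. Statement (2) goes back to
Bertini and Krull \cite[\S 3.3, theorem 37 and corollary 1]{Sc}. It allows one
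to attach to an indecomposable $F$ its {\it spectral divisor}
$$\specdiv(F)=\sum_{\lambda\in k}(n_F(\lambda)-1)\,[\lambda],$$
where $n_F(\lambda)$ counts the distinct (that is, non-proportional)
irreducible factors of $F-\lambda$. The degree of this divisor is denoted by
$\rho(F)$. Its support is $\spec(F)$, since an identity $F-\lambda=cQ^e$ with
$c\in k$ and $e\ge 2$ would decompose $F$.

Bodin, D\`ebes and Najib \cite[theorem 2.1]{BDN} showed that indecomposability
and the spectral divisor are preserved by a sufficiently general morphism of
the ring of coefficients. They first describe the spectrum by means of
Noether's irreducibility forms, and follow the g.c.d.\ of these forms through
the Euclidean algorithm. The multiplicities require a second argument, in which
the Bertini--Noether theorem is applied to each irreducible factor of each
reducible $F-\lambda$, and the factors are kept apart by minors. Bus\'e,
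Ch\`eze and Najib \cite{BCN} also work with the g.c.d.\ of Noether forms, and
obtain explicit bounds for the spectrum of a rational function. Explicit
criteria for preserving irreducibility, based on good reduction of covers, can
be found in \cite{De} and \cite{BDN2}. One may also approach the theorem through
the general constructibility results for irreducible components of fibres
\cite[\S 9.7]{EGA}, or through quantifier elimination, but the work is then
done inside these results.

In \S\ref{sec:morphisms} we prove the theorem with none of these tools. Besides
(2), without which it could not be stated, we use two textbook facts:
\vskip 2mm

\noindent
(3) {\it a polynomial over an algebraically closed field that vanishes at all
common zeros of $f_1,\ldots,f_r$ has a power in the ideal $(f_1,\ldots,f_r)$}
(Nullstellensatz, \cite[IX, theorem 1.5]{La}),
\vskip 2mm

\noindent
(4) {\it a morphism from a ring $R$ to an algebraically closed field extends to
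any ring $B\supset R$ integral over $R$} \cite[VII, proposition 3.1]{La}.
\vskip 2mm

Two of our devices are old. Studying reducibility through factors with
undetermined coefficients is classical, and underlies Noether's theorem
\cite{No}. Specializing a Nullstellensatz identity is standard practice; see
\cite[\S 8.1]{KMZ} for an instance in a neighbouring context. The
simplification comes from marking, on each factor, a point that lies on no
other. This turns the inequality $n_F(\lambda)\ge m$ into a system of equations
in which no factor has to be irreducible. A single lemma on systems of
equations then gives the whole theorem, in all characteristics and without the
assumption, made in \cite{BDN}, that the ring is integrally closed. Unlike
\cite{BCN}, we obtain no explicit bounds.

\section{The spectral divisor under morphisms}
\label{sec:morphisms}

{\bf Notation:} Throughout, $A$ is an integral domain, $K$ its fraction field,
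$\Kbar$ an algebraic closure of $K$, and $k$ an algebraically closed field.
Ring morphisms are written as exponents. They act on polynomials, and on
systems of equations, through the coefficients.

To an effective divisor $D=\sum_i n_i[\lambda_i]$ we associate the polynomial
$P_D(T)=\prod_i(T-\lambda_i)^{n_i}$. Finite sets are regarded as divisors with
all multiplicities equal to $1$. As in \cite{BDN}, a morphism $\sigma:A\to k$
is {\it defined at} a divisor $D$ of $\Kbar$ if $P_D\in A[1/h][T]$ for some
$h\in A$ with $h^\sigma\ne0$. Then $D^\sigma$ is the divisor of the roots of
$P_D^\sigma$ in $k$.

\subsection{Statement}

\begin{theorem}\label{thm:main}
Suppose that $K$ is perfect and that $F\in A[\xbar]$ is indecomposable over
$\Kbar$. One can find $h_F\in A\setminus\{0\}$ such that every morphism
$\sigma:A\to k$ to an algebraically closed field with $h_F^\sigma\ne0$ has the
following properties:
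\vskip 1mm

\noindent
{\rm (a)} $F^\sigma$ is indecomposable over $k$,
\vskip 1mm

\noindent
{\rm (b)} $\sigma$ is defined at $\specdiv(F)$ and at $\spec(F)$,
\vskip 1mm

\noindent
{\rm (c)} $\specdiv(F^\sigma)=(\specdiv(F))^\sigma$,
$\spec(F^\sigma)=(\spec(F))^\sigma$ and $\rho(F^\sigma)=\rho(F)$.
\end{theorem}

\subsection{Typical applications}
We recall two from \cite{BDN}. With $A=\Zz$, the spectral divisor commutes with
reduction modulo all but finitely many primes. With $A=k[t_1,\ldots,t_s]$, it
commutes with specialization at all points of a dense Zariski open subset of
$k^s$. In the second case $K$ is not perfect if $k$ has positive characteristic
and $s\ge1$; the conclusion is then to be read as in remark
\ref{rem:imperfect}.

\subsection{Proof of theorem \ref{thm:main}}

\subsubsection{1st stage: counting factors with equations}
Given a non-zero $f\in k[\xbar]$ and an integer $m\ge2$, consider the following
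conditions on polynomials $G_1,\ldots,G_m\in k[\xbar]$, points
$\abar_1,\ldots,\abar_m\in k^n$ and $z\in k$:
\begin{gather}
f=G_1\cdots G_m,\qquad G_1(\abar_1)=\cdots=G_m(\abar_m)=0, \tag{5}\\
z\prod_{i\ne j}G_j(\abar_i)=1. \tag{6}
\end{gather}

\begin{lemma}\label{lem:count}
Equations {\rm (5)} have a solution if and only if $f$ is a product of $m$
non-constant polynomials. Equations {\rm (5)} and {\rm (6)} have a common
solution if and only if $f$ has at least $m$ distinct irreducible factors.
\end{lemma}

\begin{proof}
The first assertion holds because a non-zero polynomial has a zero in $k^n$
exactly when it is not constant.

Given a solution of (5) and (6), pick for each $i$ an irreducible factor of
$G_i$ vanishing at $\abar_i$. By (6) it vanishes at none of the other points,
so these $m$ factors are distinct. Conversely, if $f$ has at least $m$ distinct
irreducible factors, write $f=G_1\cdots G_m$ with the $G_i$ non-constant and
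pairwise coprime. As $G_i$ divides no power of $\prod_{j\ne i}G_j$, it has by
(3) a zero $\abar_i$ at which this product does not vanish. Then (6) can be
solved for $z$.
\end{proof}

\subsubsection{2nd stage: finite projections and morphisms}
Let $\Sigma$ be a system of equations $f_1=\cdots=f_r=0$ with
$f_i\in A[T,\ybar]$, where $\ybar$ is a finite tuple of unknowns. Denote by
$\Lambda(\Sigma)\subset\Kbar$ the set of values that $T$ takes on the solutions
over $\Kbar$. For $\sigma:A\to k$, define $\Lambda(\Sigma^\sigma)\subset k$ in
the same way, from the solutions of $\Sigma^\sigma$ over $k$.

\begin{lemma}\label{lem:projection}
If $\Lambda(\Sigma)$ is finite, it is contained in a finite set $C\subset\Kbar$
with this property: whenever $\sigma:A\to k$ extends to a morphism
$\tau:A[C]\to k$, the map $\lambda\mapsto\lambda^\tau$ is a bijection from
$\Lambda(\Sigma)$ onto $\Lambda(\Sigma^\sigma)$.
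\end{lemma}

\begin{proof}
By (3), there are $e\ge1$ and $g_1,\ldots,g_r\in\Kbar[T,\ybar]$ with
\begin{equation}
\prod_{\lambda\in\Lambda(\Sigma)}(T-\lambda)^e=g_1f_1+\cdots+g_rf_r \tag{7}
\end{equation}
(an empty product being $1$). Let $C$ consist of
\begin{itemize}
\item the coordinates of one solution $(\lambda,\ybar_\lambda)$ for each
$\lambda\in\Lambda(\Sigma)$,
\item the elements $1/(\lambda-\lambda')$ for distinct
$\lambda,\lambda'\in\Lambda(\Sigma)$,
\item the coefficients of $g_1,\ldots,g_r$.
\end{itemize}
The image of $(\lambda,\ybar_\lambda)$ under $\tau$ solves $\Sigma^\sigma$, so
$\lambda^\tau\in\Lambda(\Sigma^\sigma)$. The differences $\lambda-\lambda'$ are
units of $A[C]$, so the map is injective. Finally, apply $\tau$ to (7) and
evaluate at any solution of $\Sigma^\sigma$, with first coordinate $\mu$. This
gives $\prod_\lambda(\mu-\lambda^\tau)^e=0$, so the map is surjective.
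\end{proof}

\subsubsection{3rd stage: application to $F-T$}
Set $d=\deg(F)$. In (5), take $f=F-T$, let the $G_i$ be polynomials of degree
$\le d$ with unknown coefficients, and compare the coefficients of the
monomials in $\xbar$. This is a system $\Sigma_m$ over $A$, whose unknowns are
$T$, the coefficients of the $G_i$ and the coordinates of the $\abar_i$. Adding
the unknown $z$ and equation (6) gives a system $\Sigma_m^\ast$. By lemma
\ref{lem:count}, $\Lambda(\Sigma_2)$ is the spectrum, and
$\lambda\in\Lambda(\Sigma_m^\ast)$ means $n_F(\lambda)\ge m$. Since
$1\le n_F(\lambda)\le d$, we get
\begin{equation}
\spec(F)=\Lambda(\Sigma_2),\qquad
\specdiv(F)=\sum_{m=2}^{d}\ \sum_{\lambda\in\Lambda(\Sigma_m^\ast)}[\lambda].
\tag{8}
\end{equation}

All the sets in (8) lie in $\spec(F)$, so they are finite by (2). Let $C$ be
the union of the sets that lemma \ref{lem:projection} provides for
$\Sigma_2,\Sigma_2^\ast,\ldots,\Sigma_d^\ast$, together with the inverse of one
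non-zero coefficient of $F$ in degree $d$. The group ${\rm Gal}(\Kbar/K)$ fixes
$F$, hence also $P_{\spec(F)}$ and $P_{\specdiv(F)}$; as $K$ is perfect, these
two polynomials are in $K[T]$. Take for $h_F$ a common denominator of their
coefficients and of those of the monic minimal polynomials over $K$ of the
elements of $C$.

Suppose that $h_F^\sigma\ne0$. Then (b) holds by the choice of $h_F$. Moreover
$\sigma$ extends to $A[1/h_F]$, over which $C$ is integral, and so by (4) to a
morphism $\tau:A[1/h_F][C]\to k$. In particular $\deg(F^\sigma)=d$, and lemma
\ref{lem:count} applies to $F^\sigma-\mu$ for every $\mu\in k$. Thus (8) also
holds for $F^\sigma$, with the systems $\Sigma_2^\sigma$ and
$(\Sigma_m^\ast)^\sigma$. By lemma \ref{lem:projection}, $\tau$ maps each set in
(8) bijectively onto the corresponding set for $F^\sigma$. Hence
$\spec(F^\sigma)$ is finite, which gives (a) by (1), and
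$$P_{\spec(F^\sigma)}=P_{\spec(F)}^{\,\tau},\qquad
P_{\specdiv(F^\sigma)}=P_{\specdiv(F)}^{\,\tau}.$$
As $\tau$ and $\sigma$ agree on $A[1/h_F]$, this gives (c). \qed

\subsection{Complements}
The remarks below are not needed for theorem \ref{thm:main}.

\begin{remark}\label{rem:imperfect}
Perfectness served only to place $P_{\spec(F)}$ and $P_{\specdiv(F)}$ in
$K[T]$. For an arbitrary domain $A$, leave these two polynomials out of the
definition of $h_F$. The proof still yields (a), a bijection
$\tau:\spec(F)\to\spec(F^\sigma)$, and the formula
$$\specdiv(F^\sigma)=\sum_{\lambda\in\spec(F)}(n_F(\lambda)-1)\,[\lambda^\tau].$$
Assertion (b) can fail, however. Let $A=\Ff_p[t]$ and $F=(x_1^p-t)x_2+x_1$.
Being of degree $1$ in $x_2$, the polynomial $F-\lambda$ is reducible only when
$x_1-\lambda$ divides $x_1^p-t$, that is, for $\lambda=t^{1/p}$. It is then
equal to $(x_1-\lambda)\bigl((x_1-\lambda)^{p-1}x_2+1\bigr)$, so that
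$P_{\specdiv(F)}=T-t^{1/p}\notin K[T]$.
\end{remark}

\begin{remark}
It is observed in \cite{BDN} that the degrees of the irreducible factors are
preserved too. To recover this, write $F-\lambda=\prod_jQ_j^{e_j}$ with distinct
irreducible $Q_j$, for each $\lambda\in\spec(F)$. Add to $C$ the coefficients of
the $Q_j$, and the sets given by lemma \ref{lem:projection} for
$\Sigma_3,\ldots,\Sigma_d$. Then $F-\lambda$ and
$F^\sigma-\lambda^\tau=\prod_j(Q_j^\tau)^{e_j}$ have the same degree, the same
number of irreducible factors counted with multiplicity, and the same number of
distinct ones. These three equalities show, in turn, that
$\deg(Q_j^\tau)=\deg(Q_j)$, that the $Q_j^\tau$ are irreducible, and that they
are distinct.
\end{remark}

\begin{remark}
The proof in \cite{BDN} starts from another form of the Bertini--Krull theorem,
namely the irreducibility of $F-T$ over $\overline{K(T)}$. Passing from that
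form to (2) needs no Noether forms either. By lemma \ref{lem:count}, the system
$\Sigma_2$, with $T$ regarded as a constant, has no solution over
$\overline{K(T)}$. Its equations therefore generate the unit ideal over
$\overline{K(T)}$, and so over $K(T)$ by linear algebra. Clearing denominators
gives a non-zero polynomial of $K[T]$ that vanishes on
$\Lambda(\Sigma_2)=\spec(F)$.
\end{remark}

\end{document}
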